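# Rigidity of critical circle mappings in the linearizing coordinate

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Faria and de Melo showed that, for $C^3$ critical circle maps of bounded type, exponential convergence of renormalizations in the $C^0$ metric makes the conjugacy $C^{1+\alpha}$. We give a short proof, including the a-priori bound it needs. The proof uses no dynamical partitions, no derivative bounds for renormalizations and no Koebe principle. The exponent $\alpha$ depends only on the rate of convergence, the power laws and the bound on the partial quotients. A separate construction shows that the dependence on this bound is unavoidable.

## 1. Introduction

This paper gives a new proof of the theorem that links renormalization to rigidity for critical circle maps.

By a theorem of Yoccoz **[14]**, a critical circle map with irrational rotation number is topologically conjugate to a rotation. Two such maps with the same rotation number are therefore conjugate, and exactly one conjugacy $h$ matches their critical points. The rigidity problem asks whether $h$ is smooth. It is solved in two stages: one shows that the renormalizations of the two maps approach each other exponentially fast (see **[8]** for $C^3$ maps), and then one deduces smoothness. We are concerned with the second stage.

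That stage was carried out by de Faria and de Melo **[5]**. They write the vertices of the dynamical partitions near the critical point as images under compositions of renormalizations of different levels, and compare these compositions using derivative bounds. They then spread the estimate with the Koebe principle, and conclude with a criterion on fine grids that extends a result of Carleson **[2]**. Later treatments, such as **[7]** for bounded type and **[3]** for two critical points, rest on the same criterion. The 1997 preprint of **[5]** states the theorem for bounded type, and this is the theorem we prove. The published version extends it to a set of rotation numbers of full measure, and Khanin and Teplinsky **[10]** obtain a $C^1$ conclusion for all irrational rotation numbers. We do not treat those extensions.

### 1.1 Summary of results

The following is the First Main Theorem of **[5]**, with control of the exponent. Its proof occupies §§2–4.

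**Main Theorem.** *Let $f$ and $g$ be $C^3$ critical circle maps with the same irrational rotation number, whose partial quotients are at most $A$. Suppose that $d_0(\mathcal R^nf,\mathcal R^ng)=O(\lambda^n)$ for some $0<\lambda<1$. Then the conjugacy $h$ that matches their critical points is a $C^{1+\alpha}$ diffeomorphism, where $\alpha>0$ depends only on $\lambda$, $A$ and the power laws of $f$ and $g$.*

We keep the plan of **[5]**, which is to estimate $h$ near the critical point and then spread the estimate. Both steps become short in the coordinate where the dynamics is a rotation.

* In this coordinate each renormalization is a pair of translations, so errors merely add along an orbit. A single level of renormalization then controls $h$ at the corresponding scale, and no derivative has to be estimated (Lemma 4.1).
* The resulting estimate gains a power of the scale, so we can afford to lose a logarithm when spreading it. Denjoy's first-order distortion estimate then replaces the Koebe principle (Lemma 4.3).

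The mechanism of the first step resembles the Hölder stability of invariant measures of Diophantine rotations proved by Galatolo and Sorrentino **[6]**. A logarithmic bound like that of the second step appears, for dynamical partitions, in de Faria and Guarino **[4]**. Our final telescoping argument is the idea behind Carleson's criterion.

The only a-priori bound we need is the Herman–Świątek theorem **[9]**, **[13]**, which we prove in §3. Besides Yoccoz's theorem, we quote only basic facts on continued fractions and the fact that a map with negative Schwarzian derivative expands cross-ratios.

The abstract of the preprint of **[5]** adds that $\alpha$ depends on the rate of convergence alone. This assertion is not part of the theorem stated there, and it is absent from the published abstract. In §5 we show that it cannot hold. The same construction recovers the Second Main Theorem of **[5]**. The proof of the Main Theorem does not use §5.

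## 2. Preliminaries

In this section we fix notation and collect the arithmetic facts we need.

### 2.1 Critical circle maps

Let $S^1=\mathbb R/\mathbb Z$. We write $\|x\|$ for the distance from $x$ to $0$ in $S^1$, and $|I|$ for the length of an interval $I$. Intervals are closed and non-degenerate.

A *$C^r$ critical circle map*, $r\ge3$, is an orientation-preserving $C^r$ homeomorphism $f$ of $S^1$ with exactly one critical point, which we place at $0$. Near $0$ we require $f=\zeta\circ P\circ\xi$, where $\xi$ and $\zeta$ are increasing local $C^r$ diffeomorphisms, $\xi(0)=0$, and $P(x)=x|x|^{p-1}$. The number $p>1$ is the *power law*. By the chain rule,

$$|D\log Df(x)|\le C\left(\frac1x+\frac1{1-x}\right)\qquad(0<x<1).\tag{1}$$

Throughout, $C$ denotes constants that may depend on the maps and may change from line to line.

Let $f$ and $g$ have irrational rotation number $\rho$. By Yoccoz's theorem there are orientation-preserving homeomorphisms $\phi$ and $\psi$ of $S^1$, both fixing $0$, such that

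$$f(\phi(t))=\phi(t+\rho),\qquad g(\psi(t))=\psi(t+\rho).$$

Thus $h=\psi\circ\phi^{-1}$. We use the same letters for the lifts to $\mathbb R$ that fix $0$.

### 2.2 Rotations of bounded type

Let $p_n/q_n$ be the convergents of $\rho$, and let $\theta_n=q_n\rho-p_n$. The $\theta_n$ alternate in sign and decrease in absolute value. Suppose the partial quotients are at most $A$, and put $B=2A+2$. Then the following hold.

* **(R1)** $\|j\rho\|\ge 1/(Bj)$ for all $j\geq1$.
* **(R2)** For every point $t$ and every arc $I$, there is $0\le j\le B/|I|$ with $t+j\rho\in I$.
* **(R3)** $|\theta_{n+1}|\ge|\theta_n|/B$ and $|\theta_n|\ge B^{-n-1}$.

Indeed, if $q_n\le j<q_{n+1}$ then $\|j\rho\|\ge|\theta_n|>1/(q_n+q_{n+1})$, which gives (R1). The points $j\rho$ with $0\le j<q_n$ lie within $1/q_n$ of the points $jp_n/q_n$, all on the same side, so they meet every arc of length $2/q_n$. Taking the least $n$ with $q_n\ge2/|I|$ gives (R2). The recurrence for the convergents gives (R3).

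### 2.3 Renormalization

For $n\ge2$, let $U_n$ be the interval with endpoints $\theta_{n-1}$ and $\theta_n$. Define $\tau_n:U_n\to U_n$ by $\tau_n(t)=t+\theta_{n-1}$ for $t$ between $\theta_n$ and $0$ inclusive, and by $\tau_n(t)=t+\theta_n$ otherwise. On $U_n\setminus\{\theta_n\}$ this is the first return map of the rotation. Put

$$\phi_n(t)=\frac{\phi(t)}{\phi(\theta_{n-1})},\qquad s_n=\phi_n(\theta_n)<0 .$$

The *$n$-th renormalization* of $f$ is the rescaled pair $(f^{q_{n-1}},f^{q_n})$, that is,

$$\mathcal R^nf=\phi_n\circ\tau_n\circ\phi_n^{-1}:[s_n,1]\to[s_n,1].$$

Define $\psi_n$ and $s_n'$ in the same way for $g$. Let $m_s$ be the Möbius map sending $s,0,1$ to $0,\frac12,1$, and set $\Phi_n=m_{s_n}\circ\phi_n$ and $\Psi_n=m_{s_n'}\circ\psi_n$. The $C^0$ distance of **[5]** is

$$d_0(\mathcal R^nf,\mathcal R^ng)=\max\Big\{|s_n-s_n'|,\ \sup_{[0,1]}\big|\Phi_n\tau_n\Phi_n^{-1}-\Psi_n\tau_n\Psi_n^{-1}\big|\Big\}.\tag{2}$$

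The function $m_s^{-1}(y)=s(2y-1)/((1+s)y-1)$ is smooth in $(s,y)\in(-\infty,0)\times[0,1]$, and its derivative in $y$ is positive.

## 3. An a-priori bound for the linearization

In this section we prove that $\phi$ is quasisymmetric when $\rho$ has bounded type. The result is due to Herman and Świątek, as are the two ideas in the proof: a cross-ratio inequality and the choice of a shortest interval **[9]**, **[12]**, **[13]**.

### 3.1 Cross-ratios

Let $M$ be an interval in the interior of an interval $T$, and let $L$ and $R$ be the components of $T\setminus M$. Put

$$Q(M,T)=\frac{|L|}{|L|+|M|}\cdot\frac{|R|}{|R|+|M|}.$$

This quantity increases when $M$ shrinks or $T$ grows.

**Lemma 3.1.** *If $T$ is short enough, then $Q(fM,fT)/Q(M,T)$ is at most $e^{|T|}$ when $0\notin T$, and at most $4p^2e^{|T|}$ when $0\in T$.*

*Proof.* For an increasing map $u$, write $\sigma(I)=|uI|/|I|$. Then $u$ multiplies $Q$ by the factor

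$$\frac{\sigma(L)\,\sigma(R)}{\sigma(L\cup M)\,\sigma(M\cup R)} .$$

If $u$ is a $C^3$ diffeomorphism, then for $I\subseteq T$ the number $\log\sigma(I)$ is an affine function of the midpoint of $I$, up to an error $O(|T|^2)$. The midpoints of $L$ and $R$ have the same sum as those of $L\cup M$ and $M\cup R$. Hence the factor is $\exp O(|T|^2)$.

If $u=P$, then $\max_I DP/(2p)\le\sigma(I)\le\max_I DP$ for every $I$, so the factor is at most $4p^2$. If moreover $0\notin T$, then $P$ has negative Schwarzian derivative on $T$. It therefore expands the cross-ratio $|M||T|/(|L||R|)=1/Q-1$ (see **[11]**, Chapter IV), and the factor is at most $1$.

Apply these estimates to $\xi$, $P$ and $\zeta$ near $0$, and to $f$ itself away from $0$. ∎

### 3.2 Quasisymmetry

**Lemma 3.2.** *There is $K=K(A,p)$ such that $|\phi I|\le K|\phi I'|$ for all sufficiently short adjacent intervals $I,I'$ of equal length.*

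*Proof.* Let $\delta$ be small. Among the arcs of length $2\delta$, choose $M_0$ with $|\phi M_0|$ least. Let $T_0$ be the concentric arc of length $6\delta$. Then $Q(\phi M_0,\phi T_0)\ge1/4$.

Let $M$ be any arc of length $\delta$, and let $T$ be the concentric arc of length $7\delta$. By (R2) there is $k\le B/\delta$ with $M+k\rho\subseteq M_0$, and then $T+k\rho\supseteq T_0$. By (R1), the centers of the arcs $T+j\rho$, $0\le j<k$, are at least $\delta/B^2$ apart. So no point lies in more than $N=7B^2+1$ of the arcs $f^j(\phi T)$. In particular, at most $N$ of these arcs contain $0$, and their total length is at most $N$. They are all short, because $\phi$ is uniformly continuous. Lemma 3.1 now gives

$$\tfrac14\le Q(f^k\phi M,f^k\phi T)\le(4ep^2)^N\,Q(\phi M,\phi T).$$

Hence $|\phi M|\le K_0\min\{|\phi L|,|\phi R|\}$, where $K_0=4(4ep^2)^N$ and $L,R$ are the arcs of length $3\delta$ adjacent to $M$.

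It follows that $w(t)=|\phi[t,t+3\delta]|$ satisfies $w(t\pm\delta)\le(1+K_0)w(t)$ for all $t$. Three applications of this inequality prove the lemma with $K=(1+K_0)^3$. ∎

**Proposition 3.3.** *There is $\gamma=\gamma(A,p)\in(0,1)$ such that, for all intervals $I'\subseteq I$ with $|I|\le1$,*

$$\frac1C\left(\frac{|I'|}{|I|}\right)^{1/\gamma}\le\frac{|\phi I'|}{|\phi I|}\le C\left(\frac{|I'|}{|I|}\right)^{\gamma}.\tag{3}$$

*Proof.* Suppose $I$ is short, and let $2^{-i-1}<|I'|/|I|\le2^{-i}$. Then $I'$ contains a dyadic subinterval of $I$ of generation $i+2$, and it is covered by at most two of generation $i$. By Lemma 3.2,

$$(1+K)^{-i-2}\le\frac{|\phi I'|}{|\phi I|}\le2\left(\frac K{1+K}\right)^i .$$

This gives (3) for $|I|\le\delta_0$, say. When $|I|>\delta_0$, both $|I|$ and $|\phi I|$ are bounded below, so including these intervals changes only $C$. ∎

## 4. Why is the conjugacy smooth?

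Let $f$ and $g$ be as in the Main Theorem, and fix $\gamma$ so that (3) holds for both $\phi$ and $\psi$. For an interval $I$, put

$$\Delta(I)=\log\frac{|\psi I|}{|\phi I|}.$$

This is the logarithm of the mean slope of $h$ on $\phi I$. Our aim is to bound $|\Delta(I)-\Delta(I')|$ by a power of $|I|$ whenever $I'\subseteq I$.

### 4.1 Near the critical point

**Lemma 4.1.** *We have $|\phi_n-\psi_n|\le C\lambda^{\gamma^2n/2}$ on $U_n$.*

*Proof.* By (3) and (R3), the numbers $s_n$ and $s_n'$ stay in a compact subset of $(-\infty,0)$. The corresponding Möbius maps are therefore uniformly bi-Lipschitz. We drop the index $n$ from $U_n,\tau_n,\Phi_n,\Psi_n$. Then (3) gives

$$C^{-1}(|I|/|U|)^{1/\gamma}\le|\Phi I|\le C(|I|/|U|)^\gamma\qquad(I\subseteq U).\tag{4}$$

The map $u=\Phi^{-1}\circ\Psi$ is an increasing homeomorphism of $U$ that fixes $0$ and both endpoints. Put $v(t)=u(t)-t$ and $\varepsilon=\lambda^{\gamma n/2}$.

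Evaluating the difference in (2) at the point $\Psi(t)$, we get $|\Phi(\tau u(t))-\Phi(u\tau(t))|\le C\lambda^n$. By (4), it follows that $|\tau u(t)-u\tau(t)|\le C\varepsilon^2|U|$. The points $t$ and $u(t)$ lie on the same side of $0$, so $\tau$ translates them by the same amount. The last inequality therefore reads

$$|v(\tau t)-v(t)|\le C\varepsilon^2|U|.$$

Since $v(0)=0$, we obtain $|v(\tau^i(0))|\le Ci\varepsilon^2|U|$ for all $i\ge0$.

By (R2), each subinterval of $U$ of length $\varepsilon|U|$ contains a point $j\rho$ (mod 1) with $0\le j\le B/(\varepsilon|U|)$. By (R1), the visits of an orbit to $U$ are at least $1/(B|U|)$ apart in time. So this point is either the endpoint $\theta_n$ or a point $\tau^i(0)$ with $i\le B^2/\varepsilon$. In both cases $|v|\le C\varepsilon|U|$ there. Since $u$ is increasing and fixes the endpoints, we conclude that $|v|\le C\varepsilon|U|$ on all of $U$.

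Now (4) gives $|\Psi-\Phi|=|\Phi\circ u-\Phi|\le C\varepsilon^\gamma$. The lemma follows, because $\phi_n=m_{s_n}^{-1}\circ\Phi$, $\psi_n=m_{s_n'}^{-1}\circ\Psi$ and $|s_n-s_n'|\le C\lambda^n$. ∎

Let $\beta$ be the largest number in $(0,1]$ such that $\lambda^{\gamma^2/2}\le B^{-\beta}$.

**Corollary 4.2.** *If $\delta$ is small and $I'\subseteq I\subseteq[-2\delta,2\delta]$, then*

$$|\Delta(I)-\Delta(I')|\le C\delta^\beta\,(\delta/|I'|)^{1/\gamma}.$$

*Proof.* Take the largest $n$ with $|\theta_n|\ge2\delta$. Then $[-2\delta,2\delta]\subseteq U_n$, and (R3) gives $|U_n|\le C\delta$ and $B^{-n}\le C\delta$.

Let $E$ be either $I$ or $I'$. By Lemma 4.1, the lengths $|\phi_nE|$ and $|\psi_nE|$ differ by at most $C\delta^\beta$. By (3), both are at least $C^{-1}(|I'|/\delta)^{1/\gamma}$. Hence

$$\left|\log\frac{|\psi_nE|}{|\phi_nE|}\right|\le C\delta^\beta(\delta/|I'|)^{1/\gamma}.$$

This logarithm differs from $\Delta(E)$ by a number that does not depend on $E$. ∎

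### 4.2 Moving an interval to the critical point

**Lemma 4.3.** *Let $|I|\le\delta<1/4$, and let $k\ge0$ be the least integer such that $I+k\rho$ meets $[-\delta,\delta]$. Then the oscillations of $\log Df^k$ on $\phi I$ and of $\log Dg^k$ on $\psi I$ are at most*

$$C\,(|I|/\delta)^\gamma\log(1/\delta).$$

*Proof.* It suffices to treat $f$. For $0\le j<k$, regard $V_j=I+j\rho$ as a subinterval of $(\delta,1-\delta)$. By the chain rule and (1), the oscillation is at most

$$C\sum_{j<k}\int_{\phi V_j}\left(\frac1x+\frac1{1-x}\right)dx .$$

By (R2) we have $k\le B/\delta$. So by (R1) the left endpoints of the $V_j$ are at least $\delta/B^2$ apart. Let $E_j$ be the interval of length $\delta/B^2$ adjacent to $V_j$ on the left. The $E_j$ have disjoint interiors and lie in $[\delta/2,1]$. Applying (3) to $V_j$ and to $E_j$ inside their union, we get

$$|\phi V_j|\le C(|I|/\delta)^\gamma\,|\phi E_j| .$$

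Since $1/x$ is decreasing, this gives

$$\sum_{j<k}\int_{\phi V_j}\frac{dx}x\le C\left(\frac{|I|}\delta\right)^{\gamma}\sum_{j<k}\int_{\phi E_j}\frac{dx}x\le C\left(\frac{|I|}\delta\right)^{\gamma}\int_{\phi(\delta/2)}^1\frac{dx}x .$$

By (3) we have $\phi(\delta/2)\ge C^{-1}\delta^{1/\gamma}$, so the last integral is at most $C\log(1/\delta)$. The term $1/(1-x)$ is handled in the same way, with $E_j$ placed to the right of $V_j$. ∎

### 4.3 Proof of the Main Theorem

Let $I$ have small length $\ell$, and let $I'\subseteq I$ satisfy $|I'|\ge\ell/2$. Put $\delta=\ell^{1-\beta\gamma/4}$ and take $k$ as in Lemma 4.3, so that $I+k\rho\subseteq[-2\delta,2\delta]$. By the mean value theorem, the ratios

$$\frac{|\phi(I+k\rho)|}{|\phi I|}\qquad\text{and}\qquad\frac{|\phi(I'+k\rho)|}{|\phi I'|}$$

are values of $Df^k$ on $\phi I$. The same holds for $\psi$ and $g$. By Lemma 4.3 and Corollary 4.2,

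$$\begin{aligned}|\Delta(I)-\Delta(I')|&\le|\Delta(I+k\rho)-\Delta(I'+k\rho)|+C(\ell/\delta)^\gamma\log(1/\delta)\\&\le C\ell^{\beta/2}+C\ell^{\beta\gamma^2/4}\log(1/\ell).\end{aligned}$$

Writing $\omega=\beta\gamma^2/5$, we obtain

$$|\Delta(I)-\Delta(I')|\le C|I|^\omega.\tag{5}$$

An arbitrary subinterval of $I$ is reached by a nested chain of intervals in which every step halves the length, except the last, which keeps at least half. Summing a geometric series, we see that (5) holds for **all** $I'\subseteq I$.

Two short intervals containing a point $t$ both lie in their union, which is again short. So (5) and Cauchy's criterion show that $\Delta(I)$ has a finite limit as $I$ shrinks to $t$, including when $t$ is an endpoint of $I$. This means that $h$ is differentiable at $\phi(t)$, with positive derivative. Letting $I'$ shrink to a point in (5), we get

$$|\log Dh(x)-\Delta(I)|\le C|I|^\omega\qquad(x\in\phi I).$$

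Given nearby points $x<y$, take $I=\phi^{-1}[x,y]$. By (3) we have $|I|\le C|x-y|^\gamma$, and so

$$|\log Dh(x)-\log Dh(y)|\le C|x-y|^{\gamma\omega}.$$

Thus $h$ is a $C^{1+\alpha}$ diffeomorphism with $\alpha=\beta\gamma^3/5$. This number depends only on $\lambda$, $A$ and the two power laws. ∎

## 5. Limits on the exponent

We now show that $\alpha$ must depend on $A$. In this section $\rho$ is any irrational number, and $\Lambda=\limsup n^{-1}\log q_n$.

**Theorem 5.1.** *Given $0<\lambda<1$ and an integer $r\ge3$, there is $c=c(\lambda,r)$ with the following property. Let $f$ be a $C^\infty$ critical circle map with power law $3$ and rotation number $\rho$. Then there is a $C^r$ critical circle map $g$ with rotation number $\rho$ such that $d_0(\mathcal R^nf,\mathcal R^ng)=O(\lambda^n)$, but $h$ is not $C^{1+\alpha}$ for any $\alpha\in(c/\Lambda,1)$. If $\Lambda=\infty$, then $g$ can be taken $C^\infty$.*

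Such an $f$ exists for every $\rho$, in the family $x\mapsto x+a-\frac1{2\pi}\sin2\pi x$. For $\rho=[A,A,\dots]$ we have $\Lambda\ge\log A$, so no exponent in the Main Theorem serves for all $A$. The case $\Lambda=\infty$ contains the Second Main Theorem of **[5]**.

The perturbation below is a variant of the surgery in **[5]**, with the pigeonhole principle in place of the saddle-node estimates. We iterate it by successive conjugations, as in Anosov and Katok **[1]**.

Let $I_n$ be the image under $\phi$ of the interval between $0$ and $\theta_n$, and let $J_n=I_{n-1}\cup I_n$. The arcs $f^j(I_n)$, $0\le j<q_{n+1}$, and $f^j(I_{n+1})$, $0\le j<q_n$, partition the circle. In this section only, we quote the Herman–Świątek real bounds for arbitrary irrational rotation numbers (see **[5]**, §3), in the following form.

* For large $n$ we have $|I_{n+1}|\ge\mu|I_n|$, where $\mu>0$ is universal for power law $3$.
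* The oscillation of $\log Df^j$ on $f(I_n)$ is bounded, uniformly in $n$ and in $0\le j<q_{n+1}$.
* The branches of $\mathcal R^nf$ are Lipschitz, uniformly in $n$.

### 5.1 One perturbation

Fix a large $n$. Put $q=q_{n+1}$, $W=f(I_n)$, and $W_j=f^j(W)$ for $0\le j<q$. These arcs have disjoint interiors. Those with $j\le q-2$ avoid the interior of $J_{n+1}$, and $W_{q-1}\supseteq I_{n+1}$.

Fix a $C^\infty$ function $b$ supported in $(0,1)$ with $b(1/2)=1$, and let $x_0$ be the left endpoint of $W$. For small $\varepsilon_n>0$, define a diffeomorphism of $W$ by

$$\chi(x)=x+\varepsilon_n|W|\,b\big((x-x_0)/|W|\big).$$

Let $H_n$ equal $f^j\chi f^{-j}$ on $W_j$ for $0\le j\le q-2$, and the identity elsewhere. This is a $C^\infty$ diffeomorphism, and

$$H_n\circ f\circ H_n^{-1}=\Theta_n\circ f ,$$

where $\Theta_n$ equals $\chi$ on $W$, equals $f^{q-1}\chi^{-1}f^{-(q-1)}$ on $W_{q-1}$, and is the identity elsewhere.

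Call a quantity *tame* if it is $O(e^{c'n})$, where $c'$ depends only on the order of differentiation involved. Write $[\,\cdot\,]_\alpha$ for the $\alpha$-Hölder seminorm.

**Lemma 5.2.** *The quantities $\|\Theta_n-\mathrm{id}\|_{C^k}/\varepsilon_n$ and $\|\log DH_n\|_{C^0}/\varepsilon_n$ are tame. Moreover, $[\log DH_n]_\alpha\ge\varepsilon_nq^\alpha/C$ for $0<\alpha<1$.*

*Proof.* By the real bounds, $1/|W|$ and $1/|W_{q-1}|$ are tame. So is $\sum_{i<q}Df^i$ on $W$, since it is at most $C/|W|$. The derivatives of $\log Df$ on $W_i$, $i\le q-2$, are also tame, because $|D^k\log Df(x)|\le C_k\|x\|^{-k}$.

We claim that $D^k\log Df^j$ is tame on $W$ for each $k\ge1$, uniformly in $j<q$. Suppose this holds for all orders $1,\dots,k-1$. Then $D^lf^i/Df^i$ is tame for $1\le l\le k$. By the chain rule, $|D^k((\log Df)\circ f^i)|$ is at most a tame multiple of $Df^i$ for $i\le q-2$. Summing over $i<j$ proves the claim.

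Consequently $F=f^{q-1}|W$ and its inverse have tame derivatives. On $W_{q-1}$ we have $\Theta_n-\mathrm{id}=(F\circ\chi^{-1}-F)\circ F^{-1}$. Since $\|\chi^{\pm1}-\mathrm{id}\|_{C^k}/\varepsilon_n$ is tame, the first assertion follows. The second follows from the claim for $k=1$ and the identity

$$\log DH_n(f^jx)=\log D\chi(x)+\log Df^j(\chi x)-\log Df^j(x)\qquad(x\in W,\ j\le q-2).$$

Finally, some $W_j$ with $j\le q-2$ has length at most $1/(q-1)$. The map $H_n$ fixes the endpoints of this arc and, by bounded distortion, moves one of its points to the right by at least $\varepsilon_n|W_j|/C$. So $\log DH_n$ is at least $\varepsilon_n/C$ somewhere in $W_j$, while it vanishes at the endpoints. ∎

### 5.2 Proof of Theorem 5.1

Restrict $n$ to a sequence along which $n^{-1}\log q_{n+1}\to\Lambda$. Take $\varepsilon_n=e^{-cn}$ with $c=c(\lambda,r)$ large. For the $C^\infty$ statement, take instead $\varepsilon_n=\exp(-\sqrt{n\log q_{n+1}})$, and read $r=\infty$ below. By Lemma 5.2,

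$$\Theta_n\to\mathrm{id}\ \text{ in }C^r,\qquad\|\log DH_n\|_{C^0}=O(\lambda^n),\qquad[\log DH_n]_\alpha\to\infty\ \text{ for }c/\Lambda<\alpha<1 .$$

We may assume $c/\Lambda<1$, since otherwise $g=f$ will do. Choose numbers $\alpha_i<1$ that decrease strictly to $c/\Lambda$. For $n_1<n_2<\cdots$, put $h_i=H_{n_1}\circ\dots\circ H_{n_i}$ and $g_i=h_ifh_i^{-1}$. Then

$$g_i=(h_{i-1}\Theta_{n_i}h_{i-1}^{-1})\circ g_{i-1},\qquad\log Dh_i=(\log Dh_{i-1})\circ H_{n_i}+\log DH_{n_i}.$$

Once $h_{i-1}$ is fixed, the function $(\log Dh_{i-1})\circ H_{n_i}$ has Lipschitz constant bounded independently of $n_i$. So a large $n_i$ makes $[\log Dh_i]_{\alpha_i}>i$. This inequality is witnessed by two points, and so it survives small $C^1$ perturbations of $h_i$. A large $n_i$ also makes $h_i$ as close as we wish to $h_{i-1}$ in $C^1$, and $h_{i-1}\Theta_{n_i}h_{i-1}^{-1}$ as close as we wish to the identity in $C^r$.

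Hence, if the $n_i$ grow fast enough, $h_i$ converges to a $C^1$ diffeomorphism $h$ with $h(0)=0$ and $[\log Dh]_{\alpha_i}\ge i$ for all $i$. Also, $g_i$ converges to $g=hfh^{-1}=\Theta\circ f$, where $\Theta$ is a $C^r$ diffeomorphism. So $g$ is a $C^r$ critical circle map, and $h$ is not $C^{1+\alpha}$ for any $\alpha\in(c/\Lambda,1)$.

It remains to compare the renormalizations. If $n<m$, then $H_n$ is the identity on $J_m$. If $n\ge m$, then $H_n$ fixes $0$ and the endpoints of $J_m$, because these are vertices of the partition above. Thus $h$ preserves $J_m$, and on $J_m$ we have

$$|\log Dh|\le C\sum_{n\ge m}\lambda^n\le C\lambda^m .$$

So $\mathcal R^mg$ has the same domain as $\mathcal R^mf$, and is conjugate to it by a map that fixes $0$ and is within $C\lambda^m$ of the identity. The branches of $\mathcal R^mf$ are uniformly Lipschitz. So are the maps $m_{s_m}$, because the real bounds also keep $|s_m|=|I_m|/|I_{m-1}|$ away from $0$ and $\infty$. Therefore $d_0(\mathcal R^mf,\mathcal R^mg)=O(\lambda^m)$. ∎
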